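\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{exmp}[thm]{Example}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[Five squares over $\bQ(\sqrt{409})$]{Five squares in arithmetic progression over $\bQ(\sqrt{409})$: a proof by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gonz\'alez-Jim\'enez and Xarles proved that every non-constant arithmetic
progression of five squares over $\bQ(\sqrt{409})$ is equivalent to
$7^2,13^2,17^2,409,23^2$. We give a short proof which needs no computer, no
Mordell--Weil generators and no $p$-adic power series. A descent shows that
one elliptic curve over $\bQ(\sqrt{-2})$ has rank at most one, and a
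congruence modulo $8$ shows that two inequivalent progressions would give
two independent points on it. The argument also shows that $\bQ(\sqrt D)$
has at most one such progression whenever $D\equiv 9\pmod{16}$ is a prime
which is not a square modulo $11$.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Fermat and Euler, an arithmetic progression of four
rational squares is constant. Quadratic fields allow longer progressions,
and Xarles \cite{Xa} showed that the greatest possible length there is five.
Call two progressions over a field \emph{equivalent} if one is obtained from
the other by multiplying by a non-zero square of the field and possibly
reversing the order. Gonz\'alez-Jim\'enez and Xarles \cite{GJX} proved that,
up to equivalence,
$$7^2,\ 13^2,\ 17^2,\ 409,\ 23^2$$
is the only non-constant progression of five squares over
$\bQ(\sqrt{409})$. The purpose of this note is to give a simpler proof of
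their theorem (Theorem \ref{main} below).

The proof in \cite{GJX} passes from a curve of genus $5$ to its double
coverings over $\bQ(\sqrt2)$, then to quotients of genus $2$, and then to
two elliptic curves. The ranks and generators of these are computed with
\texttt{MAGMA}. One curve is eliminated by a sieve at $5$ and $13$, and the
other is treated with $5$-adic power series and Strassmann's theorem. We
know of no other proof. The recent papers \cite{GJ2,GJT} describe the shape
of such progressions over other number fields.

We work over $\bQ(\sqrt{-2})$, where a single elliptic curve is enough and
its rank can be bounded by hand. We then compare two arbitrary progressions
with each other, so that no generator is needed. Apart from textbook facts
on elliptic curves \cite{Sil}, we quote only two results: the Fermat--Euler
theorem, and the fact that
\begin{equation}\label{48}
y^2=x(x-1)(x-4)\ \text{ has no affine rational point with } y\ne0 .
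\end{equation}
This is the curve \texttt{48a1} of \cite{Cr}, which has rank $0$ and torsion
of order $4$.

Several ideas come from earlier work. The statements in section
\ref{sec_rat}, and the idea of adding a quadratic point to its conjugate to
prove them, are in \cite{GJX} (see also \cite{Xa}); we give shorter proofs.
The underlying principle is still that of elliptic curve Chabauty, due to
Flynn and Wetherell \cite{FW} and Bruin \cite{Br}. Our elliptic curve is of
the kind attached to diagonal genus $5$ curves in \cite{GJX2,GJ1,St3}, and
over $\overline{\bQ}$ it is isogenous to those used in \cite{GJX}. Stoll has
used Chabauty's method to prove independence of points on twists \cite{St1},
and has combined descent with $2$-adic information to avoid generators
\cite{St2}. What is added here is the choice of the curve, the descent on
it, and the congruence that replaces the $p$-adic analysis.

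The note is organized as follows. In section \ref{sec_rat} we reduce to
progressions of integers, and in section \ref{sec_dio} we factor their terms
in $\bZ[\sqrt{-2}]$. Section \ref{sec_rank} bounds the rank, and section
\ref{sec_409} completes the proof. The last section, which is not needed for
$409$, extends the result to other primes. We do not revisit the computer
search of \cite{GJX} over all $D<10^{13}$.

\section{The rationality condition}\label{sec_rat}

In this section $D>3$ is a prime and $F=\bQ(\sqrt D)$. Throughout the note a
bar denotes conjugation in the quadratic field under discussion. We first
show that the progressions we want are proportional to rational ones.

\begin{prop}\label{rational}
Let $r,t\in F$ with $r\ne0$. If $r(t+i)$ is a square in $F$ for
$i=0,\dots,4$, then $t\in\bQ$.
\end{prop}

\begin{proof}
Consider the smooth genus one curve in $\bP^3$
$$C:\ x_0^2+x_2^2=2x_1^2,\qquad x_1^2+x_3^2=2x_2^2 .$$
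By the Fermat--Euler theorem, $C(\bQ)$ consists of the eight points
$[1:\pm1:\pm1:\pm1]$. Take one of them as origin. The automorphisms of the
curve $C$ defined over $\bQ$ are the $16$ maps $R\mapsto T\pm R$ with
$T\in C(\bQ)$. Changing signs of the coordinates and reversing their order
already gives $16$ automorphisms, so these are all of them.

The first four terms give a point $R\in C(F)$. Since $T=R+\bar R$ is
rational, $\bar R=T-R$ is obtained from $R$ by sign changes and possibly a
reversal. Thus $(\bar t,\bar t+1,\bar t+2,\bar t+3)$ is proportional to
$(t,t+1,t+2,t+3)$ or to its reverse. Dividing the first term by the common
difference, we get $\bar t=t$ or $t+\bar t=-3$. The last four terms give in
the same way $\bar t=t$ or $t+\bar t=-5$. Hence $\bar t=t$.
\end{proof}

\begin{cor}\label{shape}
Every non-constant arithmetic progression of five squares over $F$ is
equivalent to one of the form
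\begin{equation}\label{ap}
X_0^2,\ X_1^2,\ X_2^2,\ DX_3^2,\ X_4^2\qquad (X_i\in\bZ),
\end{equation}
whose terms are pairwise coprime and prime to $6$.
\end{cor}

\begin{proof}
By Proposition \ref{rational}, the terms are $ca_0,\dots,ca_4$, where
$c\in F^*$ and the $a_i$ are integers in arithmetic progression, prime to
their common difference $q\ne0$. Each product $a_ia_j$ is a square in $F$,
so it is a square or $D$ times a square in $\bZ$. In particular we may take
all $a_i\ge0$. None is zero, since otherwise they would be $0,1,2,3,4$ up to
order, and $1\cdot2$ is not a square in $F$. Consecutive $a_i$ are coprime,
so each $a_i$ is a square or $D$ times a square. It follows that $c$ is a
square in $F$.

As $D>3$ is prime, it divides at most one $a_i$. By the Fermat--Euler
theorem there is then exactly one non-square, and it is $a_1$, $a_2$ or
$a_3$. If it were $a_2$, then for $x=(a_2/q)^2$ the number
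$$x(x-1)(x-4)=a_0a_1a_2^2a_3a_4/q^6$$
would be a non-zero square, against \eqref{48}. So, after reversing if
necessary, it is $a_3$.

There are only two squares modulo $3$ and only two modulo $4$, so
$a_0,a_1,a_2$ are not pairwise distinct for either modulus. Hence $6\mid q$.
The terms are therefore prime to $6q$, and so they are pairwise coprime.
\end{proof}

\section{A diophantine problem over $\bZ[\sqrt{-2}]$}\label{sec_dio}

From now until section \ref{sec_other} we take $D=409$. Put
$$\theta=\sqrt{-2},\qquad K=\bQ(\theta),\qquad \pi=1+\theta,\qquad
\alpha=-11-12\theta .$$
The ring $\bZ[\theta]$ has unique factorization and units $\pm1$. The
elements $\theta,\pi,\alpha$ are primes of norm $2,3,409$, and
$\pi^3=-5+\theta$. Modulo $\alpha$ we have $\theta\equiv-35$ and
$\bar\pi\equiv 36$. Since $\left(\frac{3}{409}\right)=1$ and
$\left(\frac{-35}{409}\right)=\left(\frac45\right)\left(\frac37\right)=-1$,
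we see that
\begin{equation}\label{res}
3\text{ and }\pi\text{ are squares modulo }\alpha,
\text{ and }\theta\text{ is not.}
\end{equation}

Fix a progression \eqref{ap} as in Corollary \ref{shape}. We are going to
describe it by one rational number. We have
$$3X_0^2=4X_1^2-X_4^2,\qquad 3X_2^2=2X_1^2+X_4^2,\qquad
3DX_3^2=X_1^2+2X_4^2 .$$
Choose signs so that $X_1>0$ and $X_4\equiv X_1\pmod 3$. The integers
$2X_1\pm X_4$ are positive and coprime, with product $3X_0^2$. Hence
$2X_1+X_4=3m^2$ and $2X_1-X_4=n^2$, where $m,n$ are coprime and prime to
$6$. The integer $s=(n^2-m^2)/4$ is divisible by $6$ and prime to $m$, and
$$X_1=m^2+s,\qquad X_4=m^2-2s .$$
We call $\sigma=s/m^2$ the \emph{parameter} of the progression. It
determines $X_4/X_1$, and so it determines the progression up to
equivalence. The two remaining equations become
\begin{equation}\label{norms}
X_2^2=N_{K/\bQ}(m^2-\theta s),\qquad DX_3^2=N_{K/\bQ}(m^2-\pi s).
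\end{equation}

\begin{lem}\label{factor}
There are $\gamma,\eta\in\bZ[\theta]$ such that
$$m^2-\theta s=\gamma^2,\qquad m^2-\pi s=\alpha\eta^2 .$$
Moreover, $s\equiv4\pmod 8$.
\end{lem}

\begin{proof}
Each of the two elements is prime to its conjugate, since a common prime
factor would divide $2\theta s$, hence the even number $s$, and hence $m$.
By \eqref{norms} they are $\pm\gamma^2$ and $\beta\eta^2$, where $\beta$ has
norm $409$, that is, $\beta=\pm11\pm12\theta$. Both elements are $1$ modulo
$3$, and $-1$ is not a square modulo $\pi$. So the first is $+\gamma^2$, and
$\beta=-11\pm12\theta$.

To find the last sign, map $\bZ[\theta]$ to $\bF_{11}$ by $\theta\mapsto3$.
The squares in $\bF_{11}$ are $0,1,3,4,5,9$, and they include the images
$m^2\mp3s$ of $\gamma^2$ and $\bar\gamma^2$. As $-1$ is not a square and
$\gcd(m,s)=1$, we have $11\nmid m$. Thus $1\pm3\sigma$ are both squares,
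which leaves $\sigma\equiv0,\pm1\pmod{11}$. If $\sigma\equiv-1$ then
$n^2\equiv8m^2$, and if $\sigma\equiv0$ then $409X_3^2\equiv m^4$. Both are
impossible, since $8$ and $409\equiv2$ are not squares. So $\sigma\equiv1$,
and $\beta\eta^2$ maps to the non-square $-3m^2$. As $-11+12\theta$ maps to
$5^2$, we get $\beta=\alpha$.

Finally, for $g$ odd, $(g+h\theta)^2$ is congruent modulo $4\theta$ to $1$
if $h$ is even, and to $-1+2\theta$ if $h$ is odd. Since
$\gamma^2\equiv1-\theta s$, this gives $4\mid s$. Since
$\alpha\equiv5\pmod{4\theta}$, we then find that $1-s\equiv\alpha\eta^2$ is
congruent to $5$ or $3+2\theta$. Hence $s\equiv4\pmod 8$.
\end{proof}

\begin{exmp}
For $7^2,13^2,17^2,409,23^2$ we have $m=1$, $n=7$, $s=12$,
$\gamma=3-2\theta$ and $\eta=1$.
\end{exmp}

Now put $\delta=\theta\alpha$ and
$f(\sigma)=(1+4\sigma)(1-\theta\sigma)(1-\pi\sigma)$, and consider the
elliptic curve over $K$
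$$E:\ y^2=x(x^2-10\delta x+27\delta^2)
=x(x+\delta\pi^3)(x+\delta\bar\pi^3).$$
By Lemma \ref{factor}, $w=\pm\alpha n\gamma\eta/m^3$ satisfies
$w^2=\alpha f(\sigma)$. For $x=\delta\pi(1+4\sigma)$ we have
$$x+\delta\pi^3=2\theta\delta\pi(1-\theta\sigma),\qquad
x+\delta\bar\pi^3=-4\delta(1-\pi\sigma),$$
so the cubic takes the value $16\delta^2\pi^2\alpha f(\sigma)$. Therefore
the progression gives a point, defined up to sign,
\begin{equation}\label{point}
P=\bigl(\delta\pi(1+4\sigma),\ 4\delta\pi w\bigr)\in E(K).
\end{equation}

\section{The rank bound}\label{sec_rank}

We recall the descent by $2$-isogeny \cite[X.4.9]{Sil}. On an elliptic curve
$y^2=x(x^2+Ax+B)$ with $A,B\in\bZ[\theta]$, the rule $(x,y)\mapsto x$, with
$(0,0)\mapsto B$, defines a homomorphism from the group of $K$-points to
$K^*/K^{*2}$. A prime at which $x$ has odd valuation divides $B$, so the
image lies in the subgroup generated by $-1$ and the primes dividing $B$.
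Let $S$ be this image for $E$, and $S'$ the image for the isogenous curve
$y^2=x(x^2-2Ax+A^2-4B)$. The kernels are the images of the two dual
isogenies, and so
$$\#\bigl(E(K)/2E(K)\bigr)\le\#S\cdot\#S' .$$

\begin{prop}\label{rank}
The group $E(K)$ has rank at most $1$.
\end{prop}

\begin{proof}
All the $2$-torsion of $E$ is defined over $K$, so it is enough to show that
$S'$ is trivial and that $\#S\le8$.

After replacing $(x,y)$ by $(4x,8y)$, the isogenous curve is
$$y^2=x(x^2+5\delta x+\alpha^2)=x(x-\alpha)^2-\delta\pi^3x^2 .$$
Thus $S'\subset\{\pm1,\pm\alpha\}$, and $(0,0)$ has trivial image. A point
with $x\ne0$ and image $d\in\{\pm1,\pm\alpha\}$ gives a non-zero solution of
$$dU^2=V^2+\theta\pi\alpha W^2,$$
which we scale so that $U,V,W\in\bZ[\theta]$ have no common factor. If $\pi$
divided $U$, it would divide $V$ and then $W$. So $d$ is a square modulo
$\pi$, and since $\alpha\equiv1\pmod\pi$, this leaves $d=1$ or $\alpha$. If
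$d=\alpha$, then $\alpha\mid V$ and $U^2\equiv\theta\pi W^2\pmod\alpha$. By
\eqref{res}, $\alpha$ divides $U$ and $W$ too, a contradiction. So $S'$ is
trivial.

The group $S$ lies in $\langle-1,\theta,\pi,\bar\pi,\alpha\rangle$, which
has order $32$. It suffices to show that $S$ meets
$\langle\theta,\pi\rangle$ trivially. Suppose that $(x,y)$ has image
$d\in\{\theta,\theta\pi,\pi\}$. Then $y\neq0$, because the points of order
$2$ have images $3,-\delta\pi,-\delta\bar\pi$. Put $\xi=x/\delta$ and
$G=\xi^2-10\xi+27$. As $y^2=\delta^2xG$, the class of $G$ is also $d$. Let
$$(\lambda,\mu)=(\alpha,\alpha)\ \text{ if } d\in\{\theta,\theta\pi\},
\qquad(\lambda,\mu)=(\theta,2)\ \text{ if } d=\pi .$$
At $\lambda$, the element $d$ is a unit and $\delta$ has valuation $1$, so
$\xi$ has odd valuation. If this valuation is positive then
$G\equiv27\pmod\mu$, and if it is negative then $G/\xi^2\equiv1\pmod\mu$.
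Since $27$ is the square of a unit modulo $\mu$, so is $d$ in both cases.
But $\theta$ and $\theta\pi$ are not squares modulo $\alpha$, by
\eqref{res}. Nor is $\pi$ a square modulo $2$, where the only squares are
$0$ and $1$.
\end{proof}

\section{Finding all the progressions for $D=409$}\label{sec_409}

It remains to see that two progressions would force the rank to be at least
$2$. Let $\cO$ be the localization of $\bZ[\theta]$ at the prime $\theta$.
All congruences in this section are in $\cO$. Given a unit
$\varepsilon\in\cO^*$, we say that a non-zero point $Q\in E(K)$ has
\emph{residue} $\varepsilon$ if
$$4^jx(Q)\equiv\varepsilon\pmod 8\qquad\text{for some } j\ge1 .$$
The valuation of $x(Q)$ determines $j$, so the residue, when it exists, is
unique modulo $8$. We write $A=-10\delta\in2\cO$ and $B=27\delta^2$.

\begin{lem}\label{multiples}
If $Q$ has residue $\varepsilon$, then for every integer $N\ne0$ the point
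$NQ$ is non-zero and has residue $\varepsilon$.
\end{lem}

\begin{proof}
It is enough to treat $N=2$ and odd $N>0$. Put $x=x(Q)$. Then $A/x$ and
$B/x^2$ lie in $8\cO$, and the duplication formula gives
$$\frac{4\,x(2Q)}{x}=\frac{(1-B/x^2)^2}{1+A/x+B/x^2}\equiv1\pmod 8 .$$
For odd $N$ we have $x(NQ)=\phi_N/\psi_N^2$, where
$$\phi_N=x^{N^2}+\cdots,\qquad \psi_N^2=N^2x^{N^2-1}+\cdots$$
are the usual division polynomials \cite[Exercise 3.7]{Sil}. They lie in
$\bZ[x,A,B]$ and are homogeneous when $x,A,B$ have weights $1,1,2$. Hence
$\phi_N/x^{N^2}\equiv1$ and $\psi_N^2/x^{N^2-1}\equiv N^2\equiv1$ modulo
$8$. So $NQ\ne0$ and $x(NQ)/x\equiv1\pmod 8$.
\end{proof}

\begin{prop}\label{indep}
If two progressions have parameters $\sigma\ne\tilde\sigma$, then the
corresponding points $P,\tilde P\in E(K)$ are linearly independent.
\end{prop}

\begin{proof}
We will show that $2P$ has residue $(5+4\theta)\alpha$ and that, for one
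choice of the sign of $\tilde P$, the point $P-\tilde P$ has residue
$5\alpha$. These are different modulo $8$, so Lemma \ref{multiples} shows
that $2P$ and $P-\tilde P$ are independent, which is enough.

By Lemma \ref{factor}, $\sigma\equiv\tilde\sigma\equiv4\pmod 8$. Since
$f(\sigma)=1+(3-2\theta)\sigma+\cdots$ has coefficients in $\cO$, we get
\begin{gather*}
f(\sigma)\equiv5\pmod 8,\qquad f'(\sigma)\equiv3-2\theta\pmod 8,\\
f(\tilde\sigma)-f(\sigma)\equiv\tilde\sigma-\sigma\pmod{16}.
\end{gather*}

By \eqref{point} and $w^2=\alpha f(\sigma)$, the tangent at $P$ has slope
$\alpha f'(\sigma)/(2w)$. Therefore
$$4x(2P)=\frac{\alpha f'(\sigma)^2}{f(\sigma)}-4A-8x(P)
\equiv\frac{\alpha(1+4\theta)}{5}\equiv(5+4\theta)\alpha\pmod 8 .$$

Next let $\tilde w$ correspond to $\tilde P$, and put $\rho=\tilde w/w$.
Because $\tilde\sigma-\sigma$ is \emph{rational}, it is $0$ or $8$ modulo
$16$. So $\rho^2=f(\tilde\sigma)/f(\sigma)\equiv k^2\pmod{16}$ with $k=1$ or
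$5$. The numbers $(\rho\pm k)/2$ differ by a unit and their product lies in
$4\cO$, so one of them lies in $4\cO$. Choose the sign of $\tilde w$ so that
$\rho\equiv k\pmod 8$. Then $(1+\rho)/2\equiv\pm1\pmod4$, and its square is
$1$ modulo $8$.

Write $\sigma-\tilde\sigma=2^{j+1}u$, where $j\ge2$ and $u$ is a quotient of
odd integers, so that $u^2\equiv1\pmod 8$. The line through $P$ and
$-\tilde P$ has slope $(w+\tilde w)/(\sigma-\tilde\sigma)$, and
$A+x(P)+x(\tilde P)\in2\cO$. The addition formula now gives
$$4^jx(P-\tilde P)\equiv\frac{w^2}{u^2}\Bigl(\frac{1+\rho}{2}\Bigr)^2
\equiv\alpha f(\sigma)\equiv5\alpha\pmod 8 ,$$
as required.
\end{proof}

\begin{thm}[Gonz\'alez-Jim\'enez and Xarles]\label{main}
Every non-constant arithmetic progression of five squares over
$\bQ(\sqrt{409})$ is equivalent to $7^2,13^2,17^2,409,23^2$.
\end{thm}

\begin{proof}
By Corollary \ref{shape} we may take the progression in the form \eqref{ap}.
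By Propositions \ref{rank} and \ref{indep}, it has the same parameter as
$7^2,13^2,17^2,409,23^2$. So the two are equivalent.
\end{proof}

\section{Other values of $D$ and a question}\label{sec_other}

The number $409$ entered the proof only through a few congruences, and we
now check that they hold more generally.

\begin{thm}\label{general}
Let $D\equiv9\pmod{16}$ be a prime which is not a square modulo $11$. Up to
equivalence, there is at most one non-constant arithmetic progression of
five squares over $\bQ(\sqrt D)$.
\end{thm}

\begin{proof}
Take a progression \eqref{ap}. The proof of Lemma \ref{factor} gives
$m^2-\theta s=\gamma^2$, $4\mid s$ and $m^2-\pi s=\alpha\eta^2$, where now
$\alpha$ denotes an element of norm $D$ whose image in $\bF_{11}$ is not a
square. Reducing modulo $\pi$ and $\bar\pi$ shows that
$\alpha\equiv1\pmod3$. These conditions single out one of the four elements
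$\pm\alpha,\pm\bar\alpha$ of norm $D$, because $\alpha\bar\alpha=D$ is not a
square modulo $11$. So $\alpha$ does not depend on the progression. Sections
\ref{sec_rank} and \ref{sec_409} will apply unchanged once we know
\eqref{res} and $s\equiv4\pmod8$.

As $2DX_3^2=X_2^2+X_4^2$ is a sum of coprime squares, the odd number
$|X_3|=N_{K/\bQ}(\eta)$ is $1$ modulo $4$. So $\eta=g+h\theta$ with $g$ odd
and $h$ even, and hence $\alpha\equiv1-s\pmod{4\theta}$. Writing
$\alpha=a+b\theta$, we get $4\mid b$ and $a\equiv1-s\pmod8$. Since
$a^2\equiv D\equiv9\pmod{16}$ and $4\mid s$, it follows that $a\equiv5$ and
$s\equiv4\pmod 8$.

Modulo $\alpha$ we have $m^2\equiv\pi s$. Thus $s\not\equiv0$,
$\gamma^2\equiv s$ and $n^2\equiv(5+\theta)s=-\bar\pi^3s$. As $-1$ is a
square modulo $D$, the elements $\pi$, $\bar\pi$ and $3$ are squares modulo
$\alpha$. Finally, $\theta\equiv-a/b$. From $D=a^2+2b^2\equiv1\pmod8$ and
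quadratic reciprocity we get $\left(\frac bD\right)=1$ and
$\left(\frac aD\right)=\bigl(\frac2{|a|}\bigr)=-1$. So $\theta$ is not a
square modulo $\alpha$.
\end{proof}

\begin{exmp}
The prime $4688329$ is $9$ modulo $16$ and $8$ modulo $11$. Hence the
progression
$$4183^2,\ 3637^2,\ 2993^2,\ 4688329,\ 647^2,$$
found in \cite{GJX}, is the only one over $\bQ(\sqrt{4688329})$ up to
equivalence. According to the computer search in \cite{GJX}, no square-free
$D<10^{13}$ other than $409$ and $4688329$ admits a progression. Together
with that search, Theorem \ref{general} shows that there are exactly two
progressions in this range.
\end{exmp}

It is natural to ask whether every quadratic field has at most one such
progression. The rank bound above uses that $\alpha$ is prime and that
$\theta$ is not a square modulo $\alpha$, so our argument leaves this open.

\end{document}
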